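\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Invariant means and equivariant embeddings of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\NORM}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\LUC}{{\rm LUC}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof of Rosendal's theorem on making coarse embeddings of
amenable Polish groups equivariant, both for Hilbert spaces and for general
Banach spaces. It uses no F\o lner sets, ultraproducts, kernels of negative
type or extension theorems. It also extends the Hilbert space statement to
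super-reflexive spaces.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
This paper concerns the passage from arbitrary embeddings of a topological
group in a Banach space to equivariant ones. That is the principal subject of
C. Rosendal's paper \cite{rosendal}, whose central result says that the passage
is possible for amenable groups, with little change in the local geometry of
the target. Our purpose is to give a simpler proof.

We first recall some terminology. The {\em compression} and {\em expansion
moduli} of a map $\sigma$ from a metric space $(X,d)$ to a Banach space are
$$
\kappa_\sigma(t)=\inf_{d(x,y)\geq t}\norm{\sigma(x)-\sigma(y)},\qquad
\theta_\sigma(t)=\sup_{d(x,y)\leq t}\norm{\sigma(x)-\sigma(y)}.
$$
One calls $\sigma$ {\em bornologous} when $\theta_\sigma$ is finite,
{\em expanding} when $\kappa_\sigma(t)\to\infty$ as $t\to\infty$, and a
{\em coarse embedding} when both hold. It is {\em uncollapsed} when
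$\kappa_\sigma(t)>0$ for some $t$, and a {\em uniform embedding} when it is
uniformly continuous and $\kappa_\sigma(t)>0$ for all $t>0$. The corresponding
notions for topological groups are given in Section \ref{sec:coarse}.

A continuous affine isometric action of a topological group $G$ on a Banach
space $V$ has the form $g\cdot v=\pi(g)v+b(g)$. Here $\pi$ is a strongly
continuous isometric linear representation and $b\colon G\to V$ is a continuous
{\em cocycle}, that is, $b(gh)=\pi(g)b(h)+b(g)$. The action is {\em coarsely
proper} if $b$ is a coarse embedding, and the {\em Haagerup property} is the
existence of such an action on a Hilbert space. Finally, $V$ is {\em finitely
representable} in $W$ if each finite-dimensional subspace of $V$ embeds linearly
in $W$ with distortion arbitrarily close to $1$. Scalars are real, which is no
restriction since orthogonal representations can be complexified.

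The theorem to be proved has two parts.

\begin{thm}[Rosendal; Schneider--Thom]\label{main}
Let $G$ be an amenable Polish group.
\begin{enumerate}
\item[(a)] If $G$ has a uniformly continuous coarse embedding into a Banach
space $E$ and $1\leq p<\infty$, then $G$ has a coarsely proper continuous affine
isometric action on a separable Banach space finitely representable in $L^p(E)$.
\item[(b)] $G$ coarsely embeds into a Hilbert space if and only if it has the
Haagerup property.
\end{enumerate}
\end{thm}

Part (a) is Theorem 7 of \cite{rosendal}, where $G$ is required to be F\o lner
amenable. The proof there follows work of V. Pestov \cite{pestov} and of A. Naor
and Y. Peres \cite{naor-peres} on discrete groups. It treats two classes of
groups separately, forms an ultraproduct of Bochner spaces over F\o lner sets
or compact subgroups, and then extends the action from a dense subgroup.
F. M. Schneider and A. Thom \cite{thom} reached all amenable groups by first
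establishing a topological F\o lner criterion, based on Hall's matching theorem,
and then running the ultraproduct argument.

Part (b) is Theorem 4 of \cite{rosendal} and has a separate proof there. A new
metric is built on $G$ so as to apply a lemma of W. B. Johnson and
N. L. Randrianarivony \cite{johnson}, which rests on an extension theorem for
H\"older maps. A kernel of negative type is then averaged, following I. Aharoni,
B. Maurey and B. S. Mityagin \cite{maurey} (see also \cite{tessera}), and a
Hilbert space is reconstructed from the kernel.

We use one construction for both parts. Given an invariant mean $\m$, we put
the seminorm
$$
\norm f_\m=\m\big(\norm{f(\cdot)}^p\big)^{1/p}
$$
on the bounded uniformly continuous functions $f\colon G\to E$ and take the
usual cocycle $b(g)=\sigma(\,\cdot\,g)-\sigma$. In the earlier proofs, F\o lner
sets supply invariance and finite representability at the same time. The point
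is that these two tasks can be separated. The mean is already exactly invariant.
For finite representability it is enough to approximate $\m$ weakly by
{\em arbitrary} finitely supported probability measures, which is possible for
every mean. Thus the proof proceeds directly from the mean, as Naor and Peres had
asked (see Section 7 of \cite{rosendal}). It applies to every amenable
topological group and keeps the exact moduli of the embedding
(Corollary \ref{moduli}).

For (b), one must also make the embedding uniformly continuous. We do this by
replacing $\sigma(x)$ with a penalised Chebyshev centre of the values of $\sigma$
near $x$. The underlying ideas are classical. Chebyshev centres are a standard
source of uniformly continuous maps into uniformly convex spaces, see
J. Lindenstrauss \cite{lindenstrauss} and Chapter 1 of \cite{benyamini}, and
minimax arguments are familiar from extension theorems such as G. J. Minty's
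\cite{minty}. The version used here is local, so no new metric has to be built.
As it depends only on uniform convexity, it gives a little more.

\begin{thm}\label{super}
An amenable Polish group coarsely embeds into a super-reflexive space if and
only if it has a coarsely proper continuous affine isometric action on a
super-reflexive space.
\end{thm}

In \cite{rosendal}, the corresponding statement assumes that the embedding is
uniformly continuous or that the group is non-Archimedean.

The applications to Banach spaces require one further result, Theorem 2 of
\cite{rosendal}. We include a proof in one paragraph. It keeps Rosendal's idea
of summing rescaled copies of the map and shortens the estimates.

\begin{thm}[Rosendal]\label{sum}
Let $X$ and $E$ be Banach spaces and $1\leq p<\infty$. If some uniformly
continuous map $X\to E$ is uncollapsed, then some map $X\to\ell^p(E)$ is both a
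uniform and a coarse embedding.
\end{thm}

\begin{cor}\label{banach}
Let $\mathcal C$ be either the class of Hilbert spaces or the class of
super-reflexive spaces. For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ coarsely embeds into a member of $\mathcal C$.
\item $X$ uniformly embeds into a member of $\mathcal C$.
\item $X$ has an uncollapsed uniformly continuous map into a member of
$\mathcal C$.
\item $X$ has a coarsely proper continuous affine isometric action on a member
of $\mathcal C$.
\end{enumerate}
\end{cor}

This contains Theorems 5 and 8 of \cite{rosendal}. For Hilbert spaces, the
equivalence of (1) and (2) was proved by Randrianarivony
\cite{randrianarivony}. For super-reflexive spaces, what is added to
\cite{rosendal} is that (1) implies the other conditions. The remaining topics
of \cite{rosendal}, such as embeddings of and into balls, stable metrics and
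geometric Gelfand pairs, are not treated here.


\section{Uniform and coarse maps on topological groups}\label{sec:coarse}
Let $G$ be a topological group, equipped with its left uniformity. As in
\cite{rosendal}, a subset of $G$ is {\em relatively (OB)} if it is bounded for
every continuous left-invariant \'ecart (pseudometric). A subset
$D\subseteq G\times G$ is a {\em coarse entourage} if all these \'ecarts are
bounded on $D$, or equivalently if $\{x\inv y\mid (x,y)\in D\}$ is relatively
(OB). Compact sets are relatively (OB). In a Banach space, the relatively (OB)
sets are the norm-bounded ones, since a continuous invariant \'ecart is bounded
on some ball and hence, by the triangle inequality, on every ball.

For a map $\sigma$ from $G$ to a Banach space $E$, put
$$
\sigma_-(g)=\inf_{x\in G}\norm{\sigma(xg)-\sigma(x)},\qquad
\sigma_+(g)=\sup_{x\in G}\norm{\sigma(xg)-\sigma(x)}.
$$
In this notation, the definitions of \cite{rosendal} say that $\sigma$ is
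\begin{itemize}
\item {\em uniformly continuous} if $\sigma_+(g)\to0$ as $g\to1$,
\item {\em bornologous} if $\sigma_+$ is bounded on every relatively (OB) set,
\item {\em expanding} if $\{g\mid\sigma_-(g)<R\}$ is relatively (OB) for every
$R$.
\end{itemize}
A {\em coarse embedding} is again a bornologous expanding map. Any map at
bounded distance from a coarse embedding is clearly one as well.

A cocycle $b$ satisfies $b(xg)-b(x)=\pi(x)b(g)$, so $b_-(g)=b_+(g)=\norm{b(g)}$.
Hence, if $\sigma$ is a coarse embedding, then so is every cocycle $b$ with
\begin{equation}\label{sandwich}
\sigma_-(g)\leq\norm{b(g)}\leq\sigma_+(g)\qquad\text{for all }g\in G.
\end{equation}

Let $G$ act on functions $f\colon G\to E$ by $(\rho(g)f)(x)=f(xg)$. Then $f$ is
uniformly continuous exactly when $\norm{\rho(h)f-f}_\infty\to0$ as $h\to1$.
This property passes to $\rho(g)f$, whether or not $f$ is bounded, because
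$$
\norm{\rho(h)\rho(g)f-\rho(g)f}_\infty=\norm{\rho(g\inv hg)f-f}_\infty .
$$
In particular, $\rho$ is a strongly continuous isometric representation on the
space $\LUC(G,E)$ of bounded uniformly continuous functions with the supremum
norm. We write $\LUC(G)$ when $E=\R$.


\section{Amenability and means}\label{sec:means}
A {\em mean} is a linear functional $\m$ on $\LUC(G)$ such that
$\inf\phi\leq\m(\phi)\leq\sup\phi$ for all $\phi$. The group $G$ is
{\em amenable} if it fixes a point whenever it acts continuously and affinely on
a non-empty compact convex subset of a locally convex space. The means form such
a set in the weak$^*$ topology, and $G$ acts continuously on it since $\rho$ is
strongly continuous. So an amenable group has a $\rho$-invariant mean. This is
the only consequence of amenability that we use.

Abelian groups are amenable by the Markov--Kakutani theorem. So are the
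{\em F\o lner amenable} groups of \cite{rosendal}, which by definition contain
either a dense continuous homomorphic image of an amenable locally compact second
countable group, or a chain of compact subgroups with dense union. Indeed, a
point fixed by a dense subgroup is fixed by $G$, and in the second case the fixed
point sets of the compact subgroups form a chain of non-empty compact sets.

The following fact is classical, see M. M. Day \cite{day}. It has nothing to do
with invariance.

\begin{lemma}\label{finite}
For every mean $\m$, there is a net $(\mu_i)$ of finitely supported probability
measures on $G$ such that $\sum_x\mu_i(x)\phi(x)\to\m(\phi)$ for all
$\phi\in\LUC(G)$.
\end{lemma}

\begin{proof}
It suffices to show that, for $\phi_1,\ldots,\phi_n\in\LUC(G)$, the vector
$(\m(\phi_j))_j\in\R^n$ lies in the closed convex hull of the vectors
$(\phi_j(x))_j$, $x\in G$. If it did not, a separating hyperplane would give a
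linear combination $\phi$ of the $\phi_j$ with $\m(\phi)>\sup\phi$.
\end{proof}


\section{Cocycles and local structure}\label{sec:local}

\begin{thm}\label{average}
Let $G$ be an amenable topological group, $E$ a Banach space and
$1\leq p<\infty$. Let $\sigma\colon G\to E$ be uniformly continuous with
$\sigma_+(g)<\infty$ for all $g$. Then $G$ has a continuous affine isometric
action on a Banach space $V$, finitely representable in $\ell^p(E)$, whose
cocycle satisfies \eqref{sandwich}. If $E$ is a Hilbert space and $p=2$, then $V$
is a Hilbert space.
\end{thm}

\begin{proof}
Fix an invariant mean $\m$ and a net $(\mu_i)$ as in Lemma \ref{finite}. Define
linear contractions $T_i\colon\LUC(G,E)\to\ell^p(E)$ by
$$
T_if=\big(\mu_i(x)^{1/p}f(x)\big)_{x\in{\rm supp}\,\mu_i},
$$
padded with zeros. For $f\in\LUC(G,E)$, the function $\norm{f(\cdot)}^p$ belongs
to $\LUC(G)$, and
$$
\norm f_\m:=\m\big(\norm{f(\cdot)}^p\big)^{1/p}=\lim_i\norm{T_if}\leq\norm f_\infty .
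$$
The first expression shows that $\norm\cdot_\m$ is $\rho$-invariant, and the
second that it is a seminorm. Let $V$ be the Banach space obtained from
$(\LUC(G,E),\norm\cdot_\m)$ by dividing out the null space and completing. Then
$\rho$ induces an isometric linear representation on $V$. It is strongly
continuous on the dense image of $\LUC(G,E)$, since
$\norm\cdot_\m\leq\norm\cdot_\infty$, and hence on all of $V$. If $E$ is a Hilbert
space and $p=2$, applying $\m$ to the parallelogram law in $E$ gives the
parallelogram law in $V$.

The function
$$
b(g)=\rho(g)\sigma-\sigma
$$
is uniformly continuous, and the norms of its values lie between $\sigma_-(g)$
and $\sigma_+(g)$. So it defines an element of $V$ satisfying \eqref{sandwich}.
The identity $b(gh)=\rho(g)b(h)+b(g)$ is immediate, and $b$ is continuous because
$\norm{b(gh)-b(g)}_\m\leq\sigma_+(h)\to0$ as $h\to1$.

Finally, let $F\subseteq V$ be finite-dimensional and $0<\eps<1/2$. Approximating
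a basis of $F$ by elements of $\LUC(G,E)$, we get a linear map
$S\colon F\to\LUC(G,E)$ with $\big|\norm{Sv}_\m-1\big|\leq\eps$ for all unit
vectors $v\in F$. The functions $v\mapsto\norm{T_iSv}$ are all
$\norm S$-Lipschitz and converge pointwise to $\norm{Sv}_\m$. They therefore
converge uniformly on the compact unit sphere of $F$. So, for some $i$,
$$
(1-2\eps)\norm v\leq\norm{T_iSv}\leq(1+2\eps)\norm v\qquad\text{for all }v\in F.
$$
Thus $V$ is finitely representable in $\ell^p(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Theorem \ref{average} to the given embedding. By \eqref{sandwich}, the
cocycle $b$ is a coarse embedding, and $\ell^p(E)$ is isometric to a subspace of
$L^p(E)$. To obtain a separable space, replace $V$ by the closed linear span of
$b[G]$, which is invariant because $\rho(g)b(h)=b(gh)-b(g)$.
\end{proof}

The quantitative form of (a), Theorem 39 of \cite{rosendal} as extended in
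\cite{thom}, is also a special case. It involves the {\em exact compression
modulus} $\tilde\kappa_\sigma(t)=\inf_{d(x,y)=t}\norm{\sigma(x)-\sigma(y)}$.

\begin{cor}\label{moduli}
Let $d$ be a continuous left-invariant \'ecart on an amenable topological group
$G$, let $\sigma\colon(G,d)\to E$ be uniformly continuous and bornologous, and
let $1\leq p<\infty$. Then $G$ has a continuous affine isometric action on a
space finitely representable in $L^p(E)$ whose cocycle satisfies
$$
\tilde\kappa_\sigma\big(d(g,h)\big)\leq\norm{b(g)-b(h)}\leq
\theta_\sigma\big(d(g,h)\big)\qquad\text{for all }g,h\in G.
$$
\end{cor}

\begin{proof}
As $d(xg,x)=d(g,1)$ for all $x$, we have
$\tilde\kappa_\sigma(d(g,1))\leq\sigma_-(g)\leq\sigma_+(g)\leq\theta_\sigma(d(g,1))$.
So Theorem \ref{average} applies, and it remains to note that
$\norm{b(g)-b(h)}=\norm{b(h\inv g)}$ and $d(h\inv g,1)=d(g,h)$.
\end{proof}


\section{Embeddability in Hilbert and super-reflexive spaces}\label{sec:hilbert}
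We now remove the assumption of uniform continuity when the norm of $E$
satisfies, for some $2\leq q<\infty$ and $c>0$,
\begin{equation}\label{convex}
\NORM{\frac{u+v}2}^q+c\norm{u-v}^q\leq\frac{\norm u^q+\norm v^q}2
\qquad\text{for all }u,v\in E.
\end{equation}
In a Hilbert space, this holds with $q=2$ and $c=1/4$ by the parallelogram law.
Only that case is needed for Theorem \ref{main}.

\begin{lemma}\label{centre}
Let $(X,d)$ be a metric space and $E$ a Banach space satisfying \eqref{convex}.
Suppose $\sigma\colon X\to E$ satisfies $\norm{\sigma(x)-\sigma(y)}\leq1$ whenever
$d(x,y)\leq1$. Then there is $\tau\colon X\to E$ with
$\norm{\tau-\sigma}_\infty\leq1$ and
$$
2c\,\norm{\tau(x)-\tau(z)}^q\leq3^q\,d(x,z)\qquad\text{whenever }d(x,z)\leq1.
$$
\end{lemma}

\begin{proof}
For $x\in X$ and $\xi\in E$, set
$$
F_x(\xi)=\sup_{y\,:\,d(x,y)\leq1}\Big(\norm{\xi-\sigma(y)}^q-3^qd(x,y)\Big),
\qquad r(x)=\inf_{\xi\in E}F_x(\xi).
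$$
The function $F_x$ is finite and lower semicontinuous, with
$F_x(\xi)\geq\norm{\xi-\sigma(x)}^q$ and $F_x(\sigma(x))\leq1$. Hence
$0\leq r(x)\leq1$. Apply \eqref{convex} to $u=\xi-\sigma(y)$ and
$v=\eta-\sigma(y)$, subtract $3^qd(x,y)$ and take the supremum over $y$. Since
$F_x\big(\frac{\xi+\eta}2\big)\geq r(x)$, this gives
\begin{equation}\label{gap}
2c\,\norm{\xi-\eta}^q\leq F_x(\xi)+F_x(\eta)-2r(x).
\end{equation}
So minimising sequences for $F_x$ are Cauchy, and $F_x$ attains its minimum at a
point $\tau(x)$. Moreover, $\norm{\tau(x)-\sigma(x)}^q\leq r(x)\leq1$.

Now let $d(x,z)\leq1$, where by symmetry we may assume $r(z)\leq r(x)$. We claim
that every $y$ with $d(x,y)\leq1$ satisfies
$$
\norm{\tau(z)-\sigma(y)}^q-3^qd(z,y)\leq r(z).
$$
If $d(z,y)\leq1$, this holds because $F_z(\tau(z))=r(z)$. If $d(z,y)>1$, the left
side is negative, as
$$
\norm{\tau(z)-\sigma(y)}\leq
\norm{\tau(z)-\sigma(z)}+\norm{\sigma(z)-\sigma(x)}+\norm{\sigma(x)-\sigma(y)}\leq3.
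$$
Since $d(x,y)\geq d(z,y)-d(x,z)$, the claim yields
$$
F_x(\tau(z))\leq r(z)+3^qd(x,z)\leq r(x)+3^qd(x,z).
$$
We conclude by taking $\xi=\tau(x)$ and $\eta=\tau(z)$ in \eqref{gap}.
\end{proof}

To apply this to groups, we use a compactness observation that also opens the
proof of Lemma 34 in \cite{rosendal}.

\begin{prop}\label{close}
Let $G$ be a metrisable group and $E$ a Banach space satisfying \eqref{convex}.
Then every bornologous map $\sigma\colon G\to E$ is at bounded distance from a
uniformly continuous map.
\end{prop}

\begin{proof}
By the Birkhoff--Kakutani theorem, $G$ has a compatible left-invariant metric
$d$. The function $\sigma_+$ is bounded on some ball about $1$. Otherwise there
would be $g_n\to1$ with $\sigma_+(g_n)>n$, and $\sigma_+$ would be unbounded on
the compact set $\{1,g_1,g_2,\ldots\}$. After multiplying $d$ and $\sigma$ by
positive constants, we may therefore apply Lemma \ref{centre}.
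\end{proof}

Some hypothesis on $E$ is necessary here, by an example of Naor \cite{naor}. For
arbitrary $E$, B. M. Braga \cite{braga} showed that one can still find a
continuous map at bounded distance.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $G$ coarsely embeds into a Hilbert space, then by Proposition \ref{close} it
does so by a uniformly continuous map. Theorem \ref{average} with $p=2$ turns
this map into a coarsely proper action on a Hilbert space. Conversely, the
cocycle of a coarsely proper action is a coarse embedding.
\end{proof}

Recall that the super-reflexive spaces are those with an equivalent uniformly
convex norm. Inequality \eqref{convex} plainly implies uniform convexity.
Conversely, G. Pisier's renorming theorem \cite{pisier} states that every
super-reflexive space has an equivalent norm satisfying \eqref{convex} for some
$2\leq q<\infty$ and $c>0$.

\begin{proof}[Proof of Theorem \ref{super}]
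Suppose $G$ coarsely embeds into a super-reflexive space $E$, renormed to satisfy
\eqref{convex}. Apply Proposition \ref{close} and then Theorem \ref{average} with
$p=q$. Applying the mean $\m$ to \eqref{convex} shows that $\norm\cdot_\m$
satisfies the same inequality, so the resulting space $V$ is super-reflexive. The
converse is again immediate.
\end{proof}

Both proofs use only that $G$ is amenable and metrisable.


\section{Uniform and coarse embeddings of Banach spaces}\label{sec:banach}

\begin{proof}[Proof of Theorem \ref{sum}]
Let $\sigma\colon X\to E$ be uniformly continuous and uncollapsed. After a
translation and rescalings, we may assume that $\sigma(0)=0$ and
$\kappa_\sigma(1)\geq1$. Write $\theta=\theta_\sigma$. Subdividing segments gives
$\theta(kt)\leq k\theta(t)$ for integers $k\geq1$, so $\theta$ is finite. Choose
$t_1>t_2>\ldots>0$ with $\theta(nt_n)\leq2^{-n}$ and let
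$$
\omega(x)=\big(4^{-1}\sigma(2x),\ \sigma(t_1x),\ 4^{-2}\sigma(2^2x),\
\sigma(t_2x),\ \ldots\big).
$$
The $\ell^p$-norm is dominated by the $\ell^1$-norm, so $\norm{x-y}\leq t$ implies
$$
\norm{\omega(x)-\omega(y)}\leq\sum_{n\geq1}4^{-n}\theta(2^nt)+\sum_{n\geq1}\theta(t_nt)
\leq\theta(t)+\sum_{n\geq1}\theta(t_nt).
$$
As $\theta(t_nt)\leq2^{-n}$ for $n\geq t$, the right side is finite, and by
dominated convergence it tends to $0$ with $t$. Since $\omega(0)=0$, it follows
that $\omega$ maps into $\ell^p(E)$ and is bornologous and uniformly continuous.
If $\norm{x-y}\geq2^{-n}$, the coordinate $4^{-n}\sigma(2^n\,\cdot\,)$ gives
$\norm{\omega(x)-\omega(y)}\geq4^{-n}$. If $\norm{x-y}\geq1/t_n$, the coordinates
$\sigma(t_1\,\cdot\,),\ldots,\sigma(t_n\,\cdot\,)$ give
$\norm{\omega(x)-\omega(y)}\geq n^{1/p}$. So $\omega$ is both a uniform and a
coarse embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{banach}]
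In conditions (1)--(3), we may assume that the target $E$ satisfies
\eqref{convex}, with $q=2$ in the Hilbert case. Then $\ell^q(E)$ belongs to
$\mathcal C$, since both \eqref{convex} and the parallelogram law can be summed
over coordinates. So (3) implies (1) and (2) by Theorem \ref{sum}. Uniform and
coarse embeddings are uncollapsed, so (2) implies (3), and by Proposition
\ref{close} so does (1). Finally, $(X,+)$ is amenable and metrisable, so (1) and
(4) are equivalent by Section \ref{sec:hilbert}.
\end{proof}


\end{document}
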